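\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Gbar}{\overline{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
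\title[Anisotropic Galois groups]{Anisotropic $p$-adic Lie groups as
Galois groups over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an anisotropic simple $p$-adic Lie algebra is the Lie
algebra of a pro-$p$ extension of $\Q$ if and only if it has an
automorphism of order $p$. The proof adjusts the relations of a Galois
group with restricted ramification, by adding primes, until Hensel's
lemma applies to them. We deduce that $\fsl_1(D)$ is the Lie algebra of
a Galois extension of $\Q$ for every $p$-adic division algebra $D$
whose degree is even or divisible by $p$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

\subsection{}
The inverse Galois problem for $p$-adic Lie groups, in its
infinitesimal form, asks which Lie algebras over $\Q_p$ are Lie
algebras of Galois groups over $\Q$. For a simple Lie algebra $\g$,
this amounts to asking for a continuous homomorphism
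$\Gal(\overline{\Q}/\Q)\to\Aut(\g)$ with open image. The question
concerns $\g$ itself, and not only its type over $\overline{\Q}_p$.

Apart from \'etale cohomology, there are two general sources of
examples. Greenberg (\cite{Gre}) used number fields whose maximal
pro-$p$ extension unramified outside $p$ has a free Galois group, and
his method was developed by Cornut--Ray and Maire (\cite{CR},
\cite{Mai}). Ramakrishna (\cite{Ram}) lifted residual representations
by allowing unipotent ramification at auxiliary primes; for
generalisations, and applications to monodromy groups, see \cite{FKP}
and \cite{Tan}.

The anisotropic simple Lie algebras are the algebras $\fsl_1(D)$ of
elements of reduced trace zero, where $D$ is a central division algebra
of degree $d\ge2$ over a finite extension of $\Q_p$. They have no
non-zero nilpotent elements, so Ramakrishna's auxiliary primes are not
available. If $d$ is odd and the centre is $\Q_p$, they also have no
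involutions. Complex conjugation must then act trivially, whereas the
non-abelian free groups in Greenberg's method come from complex places.

In this paper we settle the problem for pro-$p$ extensions:
\emph{$\fsl_1(D)$ is the Lie algebra of a pro-$p$ extension of $\Q$ if
and only if it has an automorphism of order $p$} (Theorem
\ref{thm:prop}). For centre $\Q_p$ the condition is that $p\mid d$, or
that $p$ is odd and $p-1\mid d$. For instance, there is a totally real
pro-$3$ extension of $\Q$ whose Lie algebra comes from a division
algebra of degree $3$ over $\Q_3$. The underlying existence result
(Theorem \ref{thm:main}) holds, when $p$ is odd, for every simple Lie
algebra with an automorphism of order $p$. The extensions it produces
are unramified outside $p$ over a cyclic field of degree $p$.

The earlier anisotropic examples over $\Q$ that we know of have $d=2$,
and come from modular forms with inner twists (see \cite{Rib}). We
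check in section \ref{sec:division} that Greenberg's method applies
whenever there is an involution, so that altogether $\fsl_1(D)$ occurs
over $\Q$ as soon as $d$ has a common factor with $2p$. We do not
settle the problem for arbitrary extensions of $\Q$: the algebras with
no automorphism of order $2$ or $p$ remain open.

The relevant Galois groups have one more generator than relation, so
their representations are expected to be isolated up to conjugacy.
Khare and Wintenberger (\cite{KW}) combine a count of this kind with a
finiteness theorem to obtain representations in characteristic zero.
That argument gives no control of the coefficient field, and extending
scalars may split $D$. We therefore look for an approximate solution of
the relations at which their derivative is surjective. The difficulty
is that a new ramified prime has inertia of order $p$, far from the
identity, and so it disturbs the old relations at every depth. We
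cancel this disturbance by the Chevalley--Warning theorem, after
showing that on a suitable grid of fields it has lower degree than the
change we wish to make. The use of grids and of top order differences
comes from Smith's work on class groups (\cite{Smi}; see also
\cite{KP}). The use of Chevalley--Warning to remove obstructions goes
back to the proof of Shafarevich's theorem on solvable groups
(\cite[\S9.6]{NSW}), and polynomials of bounded degree on a Boolean
cube are applied to lifting problems in \cite{Lift}.

The paper is arranged as follows. Section \ref{sec:filtered} contains
the group theory. In section \ref{sec:presentations} we recall Koch's
presentation, and choose auxiliary primes whose own relations can be
solved by a contraction. This leaves a fixed number of equations, and
in section \ref{sec:changing} we show how to move these equations by
adding more auxiliary primes. Section \ref{sec:existence} contains the
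existence theorem, which we apply to division algebras in section
\ref{sec:division}.

\section{Notation}
Subgroups and homomorphisms of profinite groups are closed and
continuous, and generation is topological. We write
$(x,y)=x^{-1}y^{-1}xy$. We use the Hall--Petrescu congruence
(\cite[Appendix A]{DDMS}) in the following form: if $H_1\supset
H_2\supset\cdots$ is the lower central series of the group generated by
$x$ and $y$, then $(xy)^p\equiv x^py^p$ modulo $H_2^pH_p$.

Until section \ref{sec:division} the prime $p$ is odd. If $\sigma$ is
an operator on a $\Q_p$-vector space with $\sigma^p=1$, then
$e_\sigma=1-p^{-1}(1+\sigma+\dots+\sigma^{p-1})$ is the projector onto
the image of $\sigma-1$. There is a polynomial $u\in\Z_p[X]$,
independent of $\sigma$, such that
\begin{equation}\label{eq:proj}
pe_\sigma=(\sigma-1)^{p-1}u(\sigma).\tag{2.1}
\end{equation}

\section{Filtered groups}\label{sec:filtered}

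\subsection{Filtrations}
Let $\g$ be a simple Lie algebra over $\Q_p$ and let $s$ be an
automorphism of order $p$. Put $\g^-=e_s\g$ and $\g^+=(1-e_s)\g$. The
endomorphisms of $\g$ commuting with $\ad\g$ and $s$ form a field
$E_0$, a subfield of the centroid of $\g$. By the double centraliser
theorem, $\ad\g$ and $s$ generate $\End_{E_0}(\g)$ as a
$\Q_p$-algebra. Let $\cO$ be the ring of integers of $E_0$. Fix an
$s$-stable $\cO$-lattice $\Lambda=\Lambda^-\oplus\Lambda^+$, with
$\Lambda^\pm\subset\g^\pm$ and $[\Lambda,\Lambda]\subset p^3\Lambda$,
and put
\[\Lambda_m=(s-1)^m\Lambda^-\oplus p^{\lceil m/(p-1)\rceil}\Lambda^+ .\]

Let $R$ be a $p$-adically complete torsion-free $\cO$-algebra. The
Campbell--Hausdorff series makes $\Lambda_R=\Lambda\otimes_\cO R$ into
a group $\exp\Lambda_R$. We put $G_R=\exp\Lambda_R\rtimes\langle
s\rangle$.

\begin{defn}
A \emph{filtration} is a decreasing sequence of closed
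$\Z_p$-submodules $\h_m\subset\Lambda_m\otimes_\cO R$, for $m\ge1$,
with
\[[\h_m,\h_n]\subset\h_{m+n},\qquad(s-1)\h_m\subset\h_{m+1},\qquad
p\h_m=\h_{m+p-1}.\]
We then write $P_1=\exp\h_1\rtimes\langle s\rangle$, $P_m=\exp\h_m$ for
$m\ge2$, and $\cC=(\exp\h_1)s$. The \emph{standard} filtration is
$\h_m=\Lambda_m\otimes_\cO R$; it satisfies
$[\h_m,\h_n]\subset\h_{m+n+1}$.
\end{defn}

The part of degree $n$ of the Campbell--Hausdorff series is a
combination of Lie monomials with coefficients of valuation at least
$-(n-1)/(p-1)$ (\cite[II.8.1]{Bou}). Hence:
\begin{itemize}
\item[(*)] a term whose entries lie in $\h_{m_1},\dots,\h_{m_n}$ lies
  in $\h_m$, where $m=1+\sum(m_i-1)$. If $n\ge2$ and the filtration is
  standard, it lies in $\h_{m+1}$.
\end{itemize}

\begin{lem}\label{lem:groups}
\begin{enumerate}
\item Each $\exp\h_m$ is a group. For $x,y\in\h_1$ we have
  $\exp(-x)\exp(y)\in\exp\h_m$ if and only if $y-x\in\h_m$. For $m\ge2$
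  the logarithm identifies the groups $P_m/P_{m+1}$ and
  $\h_m/\h_{m+1}$.
\item If $g\in P_m$ then $(\Ad g-1)\h_n\subset\h_{m+n}$ and $g^p\in
  P_{m+p-1}$. Moreover $(P_m,P_n)\subset P_{m+n}$.
\item If $\sigma\in\cC$ has order $p$, then $e_\sigma=e_{\Ad\sigma}$
  preserves each $\h_m$, and its action on $\h_m/\h_{m+1}$ depends only
  on $\sigma$ modulo $P_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from (*), on expanding in $x$ and $y-x$. For
$x\in\h_m$ and $l\ge1$, the operator $(\ad x)^l/l!$ raises the index by
at least $lm-(l-1)\ge m$. With the condition on $s-1$ this gives the
first assertion of (2), and the assertion on commutators then follows
from (1). The assertion on $p$-th powers is clear on $\exp\h_m$, and
follows on $P_1$ from Hall--Petrescu. Part (3) follows from (2) and
\eqref{eq:proj}.
\end{proof}

\subsection{Elements of order $p$}
For $w\in\cC$ we have $\log w^p\in\h_p=p\h_1$, so we may define
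\[J(w)=w\exp(-p^{-1}\log w^p)\in\cC .\]
This element has order $p$ and commutes with $w$. The formula does not
involve the filtration, and commutes with conjugation and with change
of $R$. If $\sigma\in\cC$ has order $p$ and $x\in\exp\h_1$ commutes
with $\sigma$, then $J(\sigma x)=\sigma$.

\begin{lem}\label{lem:J}
Let $w,w'\in\cC$.
\begin{enumerate}
\item If $w\equiv w'$ modulo $P_m$, then $J(w)\equiv J(w')$ modulo
  $P_m$.
\item Suppose that $\sigma=J(w)$ is congruent to $w$ modulo $P_2$. Let
  $k\ge3$, or let $k\ge2$ and the filtration be standard. Then for
  $z\in\h_k$ we have $J(w\exp z)\equiv\sigma\exp(e_\sigma z)$ modulo
  $P_{k+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
The modules $\{(x,y)\in\h_n^2:x-y\in\h_{n+m-1}\}$, for $n\ge1$, form a
filtration over $R\times R$. The corresponding set $\cC$ contains
$(w,w')$ and is preserved by $J$. This proves (1).

For (2), put $w_1=w\exp(z-e_\sigma z)$. Then $\sigma^{-1}w_1$ commutes
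with $\sigma$, so $J(w_1)=\sigma$. By \eqref{eq:proj} we can write
$e_\sigma z=v-(\Ad\sigma)^{-1}v$ with $v\in\h_{k-1}$. By (*) and the
assumption on $k$, we have $(\sigma,\exp v)\equiv\exp(e_\sigma z)$
modulo $P_{k+1}$. The same holds for $(w_1,\exp v)$, since
$w_1\equiv\sigma$ modulo $P_2$. So $w\exp z\equiv\exp(-v)w_1\exp v$,
and (1) gives
\[J(w\exp z)\equiv\exp(-v)\sigma\exp v\equiv\sigma\exp(e_\sigma z).\qedhere\]
\end{proof}

\subsection{A family of generators}\label{sub:family}
Fix a $\Z_p$-basis $x_1,\dots,x_r$ of $\Lambda^-$. Put
$V_\cO=(p\Lambda^-)^r\oplus p\Lambda$ and $V=V_\cO[1/p]$. To a point
$(v_1,\dots,v_r,\eta)$ of $V_\cO\otimes_\cO R$ we attach $\xi_0=0$,
$\xi_j=x_j+v_j$ for $j\ge1$, and the elements
\[\phi_j=\exp(\xi_j)\,s\exp(-\xi_j)\quad(0\le j\le r),\qquad\gamma=\exp\eta\]
of $G_R$. We write $e_j=e_{\phi_j}$. We have
\begin{equation}\label{eq:letters}
\log(\phi_js^{-1})\equiv(1-s)\xi_j\pmod{p^3\Lambda_R}.
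\end{equation}
For the standard filtration, $\phi_j\in\cC$ and $\gamma\in P_2$. Let
$\Gamma_1$ be the group generated by the $\gamma^c\phi_j\gamma^{-c}$
with $c\in\Z$, and let $\Gamma_1\supset\Gamma_2\supset\cdots$ be its
lower central series.

\begin{lem}\label{lem:open}
If $R=\cO$, the group generated by the $\phi_j$ has Lie algebra $\g$.
\end{lem}
\begin{proof}
Its Lie algebra is $s$-stable, so it contains the
$e_s\log(\phi_js^{-1})$. These span $\g^-$ by \eqref{eq:letters}. The
subalgebra generated by $\g^-$ is normalised by $\g^+$ and $\g^-$, so
it is a non-zero ideal.
\end{proof}

\subsection{The first order neighbourhood}\label{sub:first}
Let $R=\cO\oplus\Hom_\cO(V_\cO,\cO)$, where the second summand is an
ideal of square zero, and take the tautological point of
$V_\cO\otimes_\cO R$. The Lie algebra $\h$ of $\Gamma_1$ is a
$\Q_p$-subalgebra of $\g\oplus\Hom_{E_0}(V,\g)$, which maps onto $\g$
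by Lemma \ref{lem:open}. Let $\fw$ be the kernel of this map.

\begin{lem}\label{lem:w}
We have $\eta\in\fw$, and $\fw=\Hom_{E_0}(V/V_0,\g)$ for a subspace
$V_0$ with $\dim V/V_0\ge(r+1)\dim\g^-$.
\end{lem}
\begin{proof}
The space $\fw$ is stable under $\ad\g$ and $s$, hence under
$\End_{E_0}(\g)$. It therefore has the stated form for some $V_0$. As
$\gamma$ normalises $\Gamma_1$, we have $[\eta,\h]\subset\fw$. So for
$v\in V_0$ the element $\eta(v)$ is central in $\g$, hence zero. Thus
$\eta\in\fw$.

For $v\in V_0$, the rule $x\mapsto f(v)$, for $(x,f)\in\h$, defines a
derivation of $\g$ commuting with $s$. It equals $\ad a_v$ for a unique
$a_v\in\g^+$. Suppose that $a_v=0$. Then the derivative of each
$\log(\phi_js^{-1})$ in the direction $v$ vanishes. This derivative is
the image of $v_j$ under a map $\Lambda^-\to\Lambda$ congruent to $1-s$
modulo $p^3$, so $v_j=0$. Since also $\eta(v)=0$, we get $v=0$. Hence
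$\dim V_0\le\dim\g^+$, while $\dim V=r\dim\g^-+\dim\g$.
\end{proof}

\begin{lem}\label{lem:lcs}
There is a filtration by lattices $\h_m\subset\h$ such that
$\Gamma_m\subset P_m$ for all $m$, with equality for large $m$. The
element $\gamma$ normalises each $P_m$.
\end{lem}
\begin{proof}
We first show that $\Gamma_m^p\subset\Gamma_{m+p-1}$. We may work in a
finite quotient and use descending induction on $m$. By Hall--Petrescu
and the inductive hypothesis, $x\mapsto x^p$ is a homomorphism
$\Gamma_m\to\Gamma_1/\Gamma_{m+p-1}$, so it is enough to consider
generators. For $m=1$ these have order $p$. For $m\ge2$ we may take
generators $c=(\sigma,y)$ with $\sigma^p=1$ and $y\in\Gamma_{m-1}$.
Then $\sigma c$ is conjugate to $\sigma$, so $1=(\sigma c)^p\equiv c^p$
modulo $\Gamma_{m+1}^p\Gamma_{m+p-1}=\Gamma_{m+p-1}$.

Put $\h^\circ=\h\cap\Lambda_R$ and $a=\lfloor m/(p-1)\rfloor$. There is
a constant $c_0$ such that
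\[p^{a+c_0}\h^\circ\subset\log\Gamma_m\subset p^a\h^\circ\qquad(m\ge2).\]
The first inclusion follows from the previous paragraph, and the second
from Lemma \ref{lem:groups} for the standard filtration. On
$p^a\h^\circ$ the group law agrees with addition modulo
$p^{2a}\h^\circ$, so $\log\Gamma_m$ is a lattice for large $m$. The
lattices $p^{-l}\log\Gamma_{m+l(p-1)}$ increase with $l$ and are
bounded. Hence $p\log\Gamma_m=\log\Gamma_{m+p-1}$ for large $m$. Define
$\h_m=\log\Gamma_m$ for these $m$, and extend to all $m\ge1$ by the
rule $p\h_m=\h_{m+p-1}$. Then $\h_m\subset\Lambda_m\otimes_\cO R$, and
the first paragraph shows that
$\Gamma_m\cap\exp\Lambda_R\subset\exp\h_m$.

Let $g\in\Gamma_n$ and $z\in\h_m$, with $m$ large compared with $n$.
The logarithm of $g\exp(z)g^{-1}\exp(-z)\in\Gamma_{m+n}$ is congruent
to $(\Ad g-1)z$ modulo $p^{2a}\h^\circ\subset\h_{m+n}$. So $(\Ad
g-1)\h_m\subset\h_{m+n}$, and by periodicity this holds for all $m$.
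The case $g=s$ is one of the conditions on a filtration. Now take
$g=\exp x$ with $x\in\h_n$ and $n$ large. Expanding $\ad x=\log\Ad g$
gives $[\h_n,\h_m]\subset\h_{m+n}$, and by periodicity this holds for
all $n$. Finally, $\gamma$ normalises each $\Gamma_m$, and $\gamma
s\gamma^{-1}\in\Gamma_1\subset P_1$.
\end{proof}

We will work in the following two situations.
\begin{itemize}
\item \emph{Order zero}: $R=\cO$, the point is the origin of $V_\cO$,
  and the filtration is standard. We put $\fw=0$ and $k_0=2$.
\item \emph{Order one}: $R$, the point, $\fw$ and the filtration are
  those of this subsection. We fix $k_0\ge3$ such that $\Gamma_k=P_k$
  for $k\ge k_0$.
\end{itemize}
In both situations the following statements hold.
\begin{itemize}
\item[(F1)] Each $P_k$ contains $\Gamma_k$, and is open and normal in
  the group $P_0$ generated by $P_1$ and $\gamma$.
\item[(F2)] $(\gamma-1)^2$ kills $P_k/P_{k+1}$ for $k\ge1$. The
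  operator $\Ad\gamma-1$ maps $\h_k$ into $\fw\cap\h_k$ and kills
  $\fw$.
\item[(F3)] $e_j\h_k\subset\log\Gamma_k+\h_{k+1}$ for all $j$ and all
  $k\ge k_0$.
\end{itemize}
In order one they follow from the two lemmas above, since $\eta$ lies
in the abelian ideal $\fw$. In order zero $\gamma=1$, and only (F3)
needs comment. The operator $e_j$ acts as $e_s$ on
$\Lambda_k/\Lambda_{k+1}$, and the commutator $(s,(\dots,(s,\phi_l)))$
with $k$ entries has logarithm $\pm(s-1)^kx_l$ modulo $\Lambda_{k+1}$.
These elements span $e_s(\Lambda_k/\Lambda_{k+1})$.

We fix $n_0\ge1$ such that $\gamma^{p^{n_0}}\in P_2$ in order one.

\section{Presentations of Galois groups}\label{sec:presentations}

\subsection{Markings}
Let $\Q_1$ be the subfield of degree $p$ of $\Q(\zeta_{p^2})$. Its
class number $h$ is prime to $p$ (\cite[Theorem 10.4]{Was}). Let
$\Sigma$ be a finite set of primes congruent to $1$ modulo $p^2$, and
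let $\Pi_\Sigma$ be the Galois group of the maximal pro-$p$ extension
of $\Q$ unramified outside $\Sigma\cup\{p\}$.

Fix an element $\gamma$ of an inertia group at $p$ which is non-trivial
on $\Q_1$. It will always be sent to the element $\gamma$ of section
\ref{sub:family}. For each $q\in\Sigma$ choose a place of
$\overline{\Q}$ above $q$, and at this place a Frobenius element
$\sigma_q$ and an element $\tau_q$ generating the pro-$p$ quotient of
inertia. Let $F_\Sigma$ be the free pro-$p$ group on the symbols
$\gamma$ and $\tau_q$. By a theorem of Koch (\cite[\S11.4]{Koc}), the
map $F_\Sigma\to\Pi_\Sigma$ is surjective, and if $w_q\in F_\Sigma$
lifts $\sigma_q$ then its kernel is normally generated by the elements
\begin{equation}\label{eq:koch}
w_q\tau_qw_q^{-1}\tau_q^{-q}\qquad(q\in\Sigma).
\end{equation}
We call these choices, including the $w_q$, a \emph{marking} of
$\Sigma$. A marking restricts to any subset, by setting the omitted
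$\tau_q$ equal to $1$.

Let $N\subset F_\Sigma$ be the normal subgroup generated by the
$\tau_q$. Its Frattini quotient is the free $\F_p[[\gamma-1]]$-module
on the $\tau_q$. Put $\Omega=\F_p[\gamma]/(\gamma^p-1)$. We write $w\in
F_\Sigma$ as $n\gamma^{\ell(w)}$ with $n\in N$ and $\ell(w)\in\Z_p$,
and let $\partial_qw\in\Omega$ be the image of the coefficient of
$\tau_q$ in $n$.

\begin{lem}\label{lem:cheb}
Let $\Sigma$ be marked, let $w^\circ\in N$, and let $F'\subset
F_\Sigma$ be an open normal subgroup. There are infinitely many primes
$q\equiv1\pmod{p^2}$ for which the marking extends to
$\Sigma\cup\{q\}$ in such a way that
\begin{enumerate}
\item the image of $w_q$ in $F_\Sigma$ lies in $w^\circ F'$;
\item $\partial_qw_q\in(\gamma-1)\Omega$;
\item $\partial_qw_{q'}=0$ for all $q'\in\Sigma$.
\end{enumerate}
In (3) we may instead require $\partial_qw_{q_*}=1$ for one given
$q_*\in\Sigma$, keeping the other conditions.
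\end{lem}
\begin{proof}
Shrinking $F'$, we may assume that the field $M$ cut out by its image
in $\Pi_\Sigma$ contains $\Q_1$. Let $M'$ be generated over
$\Q(\zeta_{p^2})$ by the $p$-th roots of the $\Sigma$-units of $\Q_1$.
The group $\Gal(\Q(\zeta_{p^2})/\Q_1)$ acts on
$\Gal(M'/\Q(\zeta_{p^2}))$ by the mod $p$ cyclotomic character. So
$\Gal(M'/\Q_1)$ has no quotient of order $p$, and $M\cap M'=\Q_1$.

By Chebotarev's theorem we can therefore find $q\equiv1\pmod{p^2}$ and
a place above it, inducing a prime $\fq$ of $\Q_1$, such that
$\sigma_q$ agrees with $w^\circ$ on $M$, and the $p$-th power residue
symbol at $\fq$ is any given character of the $\Sigma$-units. For
$q'\in\Sigma$, let $\fq'$ be the prime of $\Q_1$ below the marked
place. We take the trivial character, or in the second case the
valuation at $\fq_*$ modulo $p$.

Let $H$ be the maximal elementary abelian $p$-extension of $\Q_1$
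unramified outside $q$. The units of $\Q_1$ are $p$-th powers modulo
every prime above $q$, and $p\nmid h$. So class field theory shows that
$\Gal(H/\Q_1)$ is the free $\Omega$-module on $\tau_q$. The Frobenius
at $\fq'$ is computed from the residue symbols of a generator of
$(\fq')^h$ at the primes above $q$. It is trivial, except that in the
second case the Frobenius at $\fq_*$ generates the inertia group at
$\fq$. In that case we normalise $\tau_q$ to agree with it on $H$. Now
$\gamma^p$ and the $\tau_{q'}$ are trivial on $H$, so any lift $w_{q'}$
of $\sigma_{q'}$ acts on $H$ as $(\partial_qw_{q'})\tau_q$. This gives
(3) and its variant.

The kernel of $\Pi_{\Sigma\cup\{q\}}\to\Pi_\Sigma$ is normally
generated by $\tau_q$. Hence the lifts $w_{q'}$ can be chosen to
restrict to the old ones, and $w_q$ can be chosen to satisfy (1).
Multiplying $\sigma_q$ and $w_q$ by a power of $\tau_q$ gives (2).
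\end{proof}

\subsection{Systems of primes}
\begin{defn}\label{def:system}
A \emph{system} is a marked set $\Sigma=\{q_0,\dots,q_r\}\sqcup T$, in
which each $q\in T$ has a \emph{type} $j(q)\in\{0,\dots,r\}$ and some
elements of $T$ are called \emph{linked}, subject to the following
conditions.
\begin{itemize}
\item $\ell(w_q)\in p^{n_0}\Z_p$ and $\partial_qw_q\in(\gamma-1)\Omega$
  for all $q\in\Sigma$.
\item If $q\in T$ has type $j$, then $\partial_{q_j}w_q=1$. If moreover
  $q$ is linked, then $\partial_qw_{q_j}=1$.
\item In all other cases with $q\ne q'$ we have $\partial_{q'}w_q=0$.
\end{itemize}
The system is \emph{balanced} if the number of linked primes of each
type is divisible by $p$.
\end{defn}

We denote a system by $T$, and write $\tau_j,w_j$ for
$\tau_{q_j},w_{q_j}$. For $q\in T$ we choose $b_q\in\Z$ with
$\partial_qw_q\equiv b_q(\gamma-1)$ modulo $(\gamma-1)^2$.

We always apply Lemma \ref{lem:cheb} with $F'$ so small that the
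$\partial_{q'}$, and $\ell$ modulo $p^{n_0}$, are constant on its
cosets. Applying it $r+1$ times with $w^\circ=1$ gives a balanced
system with $T=\emptyset$. Applying it to any system, with
$w^\circ\in\tau_j(N,N)$, adjoins a prime of type $j$, which is linked
or not as we please.

\subsection{The relations at auxiliary primes}
Fix a system and a point of $V_\cO\otimes_\cO R$. An \emph{assignment}
is a homomorphism $\phi:F_\Sigma\to G_R$ sending $\gamma$ to $\gamma$
and $\tau_j$ to $\phi_j$. It is determined by the elements
$\phi_q=\phi(\tau_q)$ for $q\in T$, which we take in $P_1$.

Suppose that we are in order zero or one, or that the filtration is
standard. Then $P_m/P_{m+1}$ is an $\Omega$-module on which $P_1$ acts
trivially. Let $\phi'_q=\phi_q\delta_q$ with $\delta_q\in P_m$. The map
$n\mapsto\phi(n)^{-1}\phi'(n)$ is a $\gamma$-equivariant homomorphism
$N\to P_m/P_{m+1}$. So if $\ell(w)\in p^{n_0}\Z_p$, we have, in
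additive notation,
\begin{equation}\label{eq:fox}
\phi(w)^{-1}\phi'(w)=\sum_{q\in T}(\partial_qw)\,\delta_q
\quad\text{in }P_m/P_{m+1}.
\end{equation}
In the same way,
\begin{equation}\label{eq:ab}
\phi(w)=\sum_{q\in\Sigma}(\partial_qw)\,\phi(\tau_q)\quad\text{in }P_1/P_2.
\end{equation}
For $q\in T$ this shows that $\phi(w_q)\in\cC$, so we may consider the
equation
\begin{equation}\label{eq:aux}
\phi_q=J(\phi(w_q)).
\end{equation}
It implies that $\phi$ kills the element \eqref{eq:koch}.

\begin{lem}\label{lem:solve}
Let $T_1\subset T$, and fix the $\phi_q\in P_1$ for $q\in T\setminus
T_1$.
\begin{enumerate}
\item For the standard filtration, the equations \eqref{eq:aux} for
  $q\in T_1$ have a unique solution in $\cC^{T_1}$. It is obtained by
  iterating them from any starting point, and the $m$-th iterate is
  correct modulo $P_{m+1}$.
\item In order zero or one, the solution lies in $\cC^{T_1}$. Any
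  element of $\cC^{T_1}$ which satisfies the equations modulo $P_m$ is
  congruent to the solution modulo $P_m$.
\item In order zero or one, the solution satisfies
  $\phi_q\equiv\phi(w_q)\equiv\gamma^{b_q}\phi_{j(q)}\gamma^{-b_q}$
  modulo $P_2$, for $q\in T_1$.
\end{enumerate}
The same holds if the $w_q$ are multiplied by elements of $(N,N)$.
\end{lem}
\begin{proof}
For the standard filtration $\gamma$ acts trivially on each
$P_m/P_{m+1}$. So by \eqref{eq:fox} and Lemma \ref{lem:J}(1), one
iteration turns a congruence modulo $P_m$ into one modulo $P_{m+1}$.
This gives (1). In order zero or one, the iteration preserves the
closed set $\cC^{T_1}$ and preserves congruences modulo $P_m$, which
gives (2). By \eqref{eq:ab} and (F2), the elements
$\gamma^{b_q}\phi_{j(q)}\gamma^{-b_q}$ satisfy $\phi(w_q)\equiv\phi_q$
modulo $P_2$. They are fixed by $J$, so (3) follows from (2). Only the
conditions of Definition \ref{def:system} have been used, whence the
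last sentence.
\end{proof}

Let $\phi^T$ be the solution for $T_1=T$. By uniqueness, it is
compatible with change of $R$. If $T$ is balanced, then
$\phi^T(w_j)\in\exp\h_1$ by \eqref{eq:ab}, and we put
\[\omega_j(T)=\log\phi^T(w_j)\qquad(0\le j\le r).\]
\emph{If $R=\cO$ and $e_j\omega_j(T)=0$ for all $j$, then $\phi^T$
factors through $\Pi_\Sigma$.} Indeed, each $\phi_j$ then commutes with
$\phi^T(w_j)$, so $\phi^T$ kills all the elements \eqref{eq:koch}.

In order zero or one, \eqref{eq:ab} and Lemma \ref{lem:solve}(3) show
that the class of $\phi^T(w_j)$ lies in $(\gamma-1)(P_1/P_2)$. Hence
$\omega_j(T)\in(\fw\cap\h_1)+\h_2$. It follows that for $k\ge2$ and
$\delta\in\h_k$,
\begin{equation}\label{eq:add}
\log\bigl(\phi^T(w_j)\exp\delta\bigr)\equiv\omega_j(T)+\delta\pmod{\h_{k+1}}.
\end{equation}
For by (*), the only higher terms which could contribute have one entry
$\delta$ and all other entries in $\fw\cap\h_1$. In degree two such a
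term lies in $\h_{k+1}$, and in higher degree it vanishes because $\fw$
is an abelian ideal.

\section{Changing the relations}\label{sec:changing}
Throughout this section we are in order zero or in order one.

\subsection{Polynomial dependence on the primes}
Fix $k\ge k_0$. Choose $n_1$ such that
$P_0\cap\exp(p^{n_1}\Lambda_R)\subset P_{k+1}$, and put
$\Gbar=G_R/\exp(p^{n_1}\Lambda_R)$. This is a finite $p$-group, and we
embed it in the group of upper unitriangular $\nu\times\nu$ matrices
over $\F_p$, for some $\nu$. For $X\subset T$ we regard $\phi^X$ as an
assignment for $T$, with $\phi_q^X=1$ for $q\in T\setminus X$.

\begin{lem}\label{lem:poly}
There is a constant $\Delta$, independent of the system $T$ and of
$w\in F_\Sigma$, such that the matrix entries of $\phi^X(w)\in\Gbar$
are polynomials of degree at most $\Delta$ in the indicator variables
$y_q$ of $X\subset T$.
\end{lem}
\begin{proof}
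Suppose that some unitriangular matrices have entries of degree at most
$c$. An entry of a product of these matrices is a sum of products of at
most $\nu-1$ off-diagonal entries. So any word in them, however long,
has entries of degree at most $(\nu-1)c$. By Lemma \ref{lem:J}(1), $J$
induces a map between subsets of $\Gbar$, and this map is given by
fixed polynomials in the entries. Replacing a matrix $g$ by
$1+y_q(g-1)$ increases the degree by at most one. Finally, by Lemma
\ref{lem:solve}(1), the image of $\phi^X$ in $\Gbar$ is reached from a
constant starting point in $n_1(p-1)$ iterations.
\end{proof}

\subsection{The inductive step}

\begin{prop}\label{prop:step}
Let $T$ be a balanced system, let $0\le i\le r$ and $k\ge k_0$, and let
$z\in e_i\h_k$. There are a balanced system $T'\supset T$ and an
element $\delta\in z+(\fw\cap\h_k)$ such that, modulo $\h_{k+1}$,
\[\omega_i(T')\equiv\omega_i(T)+\delta,\qquad
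\omega_j(T')\equiv\omega_j(T)\quad(j\ne i).\]
If $z\in\fw$, we may take $\delta=z$.
\end{prop}
\begin{proof}
\emph{Step 1: blocks of primes which have no effect.} Fix $a$ with
$p^a>\Delta$, and let $n$ be a large integer, to be specified in Step
3. A \emph{packet} is a set of $r+1$ unlinked primes, one of each type.
Adjoin a long sequence of packets to $T$. Colour each set $X$ of at
most $kp^a$ packets by the list of the elements $\phi^{T\cup
X}(w_q)\in\Gbar$, where $q$ runs through $\Sigma$ and then, in order,
through the primes of $X$. By Ramsey's theorem we may keep $np^a$ of
the packets, and discard the rest, so that the colour of $X$ depends
only on its size. Divide these packets into \emph{blocks}
$I_1,\dots,I_n$, each of $p^a$ consecutive packets. For
$A\subset\{1,\dots,n\}$ write $I_A$ for the set of primes in the blocks
indexed by $A$.

We claim that if $|A|\le k$ and $b\in A$, then
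\begin{equation}\label{eq:null}
\phi^{T\cup I_A}(w_q)=\phi^{T\cup I_{A\setminus\{b\}}}(w_q)\ \text{ in }\Gbar
\qquad(q\in\Sigma\cup I_{A\setminus\{b\}}).
\end{equation}
To see this, adjoin a variable set $X$ of packets of $I_b$ to $T\cup
I_{A\setminus\{b\}}$. Each entry of the value at $w_q$ depends only on
$|X|$, and has degree at most $\Delta$ in the indicators of the
packets. It is therefore a linear combination of the $\binom{|X|}{l}$
with $l\le\Delta$, and so takes the same value at $|X|=p^a$ as at
$|X|=0$.

\emph{Step 2: the linked primes.} By (F3), $\exp z$ is congruent modulo
$P_{k+1}$ to a product of commutators with $k$ entries, each entry
being of the form $\gamma^c\phi_j\gamma^{-c}$. Let
$B\subset\{1,\dots,n\}$ have $k$ elements. In each commutator replace
the $l$-th entry $\gamma^c\phi_j\gamma^{-c}$ by
$\gamma^{c-b_q}\tau_q\gamma^{b_q-c}$, where $q$ is a prime of type $j$
in the $l$-th block of $B$. This gives a word $c_B\in(N,N)$, which
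becomes trivial if any block of $B$ is omitted. By Lemma
\ref{lem:solve}(3),
\begin{equation}\label{eq:cB}
\phi^{T\cup I_B}(c_B)\equiv\exp z\pmod{P_{k+1}}.
\end{equation}

For each such $B$ in turn, use Lemma \ref{lem:cheb} to adjoin a linked
prime $q_B$ of type $i$ with $w^\circ=\tau_ic_B$. We take $F'$ inside
the kernel of every homomorphism to the finite group $P_0/P_{k+1}$.

\emph{Step 3: cancellation.} We look for a non-empty set $Y$ of the
primes $q_B$ such that
\begin{equation}\label{eq:CW}
\phi^{T\cup I_A\cup Y}(w_q)=\phi^{T\cup I_A}(w_q)\ \text{ in }\Gbar
\qquad(|A|\le k-1,\ q\in\Sigma\cup I_A).
\end{equation}
The size of a block does not depend on $n$. So these are $O(n^{k-1})$
equations of degree at most $\Delta$ in the $\binom nk$ indicator
variables of $Y$, and $Y=\emptyset$ is a solution. Write each indicator
as the $(p-1)$-th power of a variable in $\F_p$. If $n$ is large
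enough, the Chevalley--Warning theorem gives a non-empty solution $Y$.
Taking $A=\emptyset$ and $q=q_i$, and projecting to $\langle s\rangle$,
we see that $p$ divides $|Y|$. Fix $B$ with $q_B\in Y$. Then
\[T'=T\cup I_B\cup Y\]
is balanced, and it remains to compute $\phi^{T'}$ modulo $P_{k+1}$.

\emph{Step 4: the effect of $Y$ when the words $c_{B'}$ are ignored.}
For $A\subset B$, let $\Psi_A$ be the assignment for $T'$ which agrees
with $\phi^{T\cup I_B}$ on $T\cup I_A$ and is trivial at the other
primes of $T'$. By \eqref{eq:null} and \eqref{eq:aux} it is congruent
to $\phi^{T\cup I_A}$ modulo $P_{k+1}$. For $q=q_{B'}\in Y$ put
$w_q'=w_qc_{B'}^{-1}$. Let $\psi_A$ be the assignment which agrees with
$\Psi_A$ outside $Y$, and which solves \eqref{eq:aux} for $q\in Y$ with
$w_q'$ in place of $w_q$. Define
\[r_q(A)=\Psi_A(w_q)^{-1}\psi_A(w_q)\qquad(q\in\Sigma\cup I_B).\]

If $A\ne B$, every $c_{B'}$ is trivial on the system $T\cup I_A\cup Y$.
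Moreover \eqref{eq:CW} shows that $\phi^{T\cup I_A\cup Y}$ is congruent
to $\Psi_A$ outside $Y$. So by Lemma \ref{lem:solve}(2) it is congruent
to $\psi_A$ modulo $P_{k+1}$. Using \eqref{eq:CW} again, we find
\begin{equation}\label{eq:faces}
r_q(A)\in P_{k+1}\qquad(A\subsetneq B,\ q\in\Sigma\cup I_A).
\end{equation}

To pass to $A=B$, we work over the ring of $R$-valued functions on the
set of subsets of $B$. For $C\subset B$ let $t_C$ be the function which
is $1$ at $A$ if $C\subset A$, and $0$ otherwise. The modules
\[\fc_m=\bigoplus_{C\subset B}t_C\,\h_{m+|C|}\qquad(m\ge1)\]
form a filtration over this ring. Let $Q=\exp\fc_1\rtimes\langle
s\rangle$. This group contains the constant functions with values in
$P_1$, and all functions with values in $P_{k+1}$. It is normalised by
$\gamma$. It is also normalised by any function which equals a fixed
$\sigma\in P_1$ when $b\in A$ and equals $1$ otherwise. Indeed, such a
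function acts on $\fc_1$ by $1+t_{\{b\}}(\Ad\sigma-1)$, and its
commutator with $s$ lies in $\exp(t_{\{b\}}\h_2)$. Thus the image of
$\Psi=(\Psi_A)_A$ normalises $Q$.

It follows that if the $\tau_q$ with $q\in Y$ are sent into $Q$, and
the other generators to their values under $\Psi$, then any word $w$ is
sent into $\Psi(w)Q$. By the choice of $F'$ we have
$\Psi_A(w_q')\in\phi_iP_{k+1}$ for all $A$, so $\Psi(w'_q)\in Q$. Also
$J$ preserves $(\exp\fc_1)s$. Hence the iteration which produces
$\psi=(\psi_A)_A$, started at the constant value $\phi_i$, stays in
$Q$. We conclude that $r_q\in Q$ for all $q$.

By \eqref{eq:faces} we may write $\log r_q=\sum_Ct_C\lambda_C$, with
$\lambda_C\in\h_{1+|C|}$. If $q\in\Sigma$, then \eqref{eq:faces} gives
$\lambda_C\in\h_{k+1}$ for $C\ne B$, while $\lambda_B\in\h_{k+1}$
automatically. If $q\in I_b$, we apply the same argument to the subsets
containing $b$; the top coefficient is then
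$\lambda_{B\setminus\{b\}}+\lambda_B\in\h_k$. Therefore
\begin{equation}\label{eq:top}
r_q(B)\in P_{k+1}\quad(q\in\Sigma),\qquad r_q(B)\in P_k\quad(q\in I_B).
\end{equation}

\emph{Step 5: conclusion.} On $T'$ the words $c_{B'}$ with $B'\ne B$
are trivial. So by \eqref{eq:top} and \eqref{eq:cB}, the assignment
$\psi_B$ satisfies the equations \eqref{eq:aux} for $T'$ modulo $P_k$
at the primes of $I_B\cup\{q_B\}$, and modulo $P_{k+1}$ at the others.
Solve the equations at $I_B\cup\{q_B\}$, keeping the other values
fixed. By Lemma \ref{lem:solve}(2), this changes the values at
$I_B\cup\{q_B\}$ by elements of $P_k$. For $q'\in I_B\cup\{q_B\}$ and
any other $q\in T'$ we have $\partial_{q'}w_q=0$. So by \eqref{eq:fox}
the remaining equations still hold modulo $P_{k+1}$, and the new
assignment is congruent to $\phi^{T'}$ modulo $P_{k+1}$.

Let $\exp\delta$ be the change in the value at $q_B$. The primes of
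$I_B$ are unlinked, and $q_B$ is linked of type $i$. Hence
\eqref{eq:fox}, \eqref{eq:top} and \eqref{eq:null} give, modulo
$P_{k+1}$,
\[\phi^{T'}(w_i)\equiv\phi^T(w_i)\exp\delta,\qquad
\phi^{T'}(w_j)\equiv\phi^T(w_j)\quad(j\ne i).\]
By \eqref{eq:add}, only $\delta$ remains to be computed. By
\eqref{eq:fox} and \eqref{eq:cB}, the new value at $w_{q_B}$ is
congruent to $\psi_B(w'_{q_B})\exp(z+b(\Ad\gamma-1)\delta)$, where
$b=b_{q_B}$. Lemmas \ref{lem:J}(2), \ref{lem:solve}(3) and
\ref{lem:groups}(3) now give
\[\delta\equiv(\Ad\gamma^b)\,e_i\,(\Ad\gamma^{-b})
\bigl(z+b(\Ad\gamma-1)\delta\bigr)\pmod{\h_{k+1}}.\]
By (F2), $\delta\equiv e_iz=z$ modulo $(\fw\cap\h_k)+\h_{k+1}$. If
$z\in\fw$, then $\gamma$ fixes the classes of $z$ and $\delta$, and so
$\delta\equiv z$ modulo $\h_{k+1}$.
\end{proof}

\begin{cor}\label{cor:approx}
Let $T$ be a balanced system, and let $\lambda_j\in
e_j\omega_j(T)+e_j\h_{k_0}$ for $0\le j\le r$. For every $k$ there is a
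balanced system $T'$ with $e_j\omega_j(T')\equiv\lambda_j$ modulo
$\h_k$ for all $j$.
\end{cor}
\begin{proof}
We use induction on $k\ge k_0$, and treat each $j$ in turn. The error
lies in $e_j\h_k$. One application of Proposition \ref{prop:step} moves
it into $e_j(\fw\cap\h_k)+\h_{k+1}$, and a second moves it into
$\h_{k+1}$.
\end{proof}

\section{Existence of representations}\label{sec:existence}

\subsection{}
The main existence theorem can now be deduced. Its statement is
independent of the choices made above.

\begin{thm}\label{thm:main}
Let $p$ be an odd prime, and let $\g$ be a simple Lie algebra over
$\Q_p$ which has an automorphism of order $p$. Then there is a totally
real pro-$p$ extension $M/\Q$ such that
\begin{enumerate}
\item $\Gal(M/\Q)$ is a $p$-adic Lie group with Lie algebra $\g$;
\item $M$ contains a cyclic field $K$ of degree $p$ such that $M/K$ is
  unramified outside $p$.
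\end{enumerate}
\end{thm}
\begin{proof}
We work in order one, and use a bar for reduction to order zero. The
projection $e_j\h\to\bar e_j\g$ is surjective, with kernel
\[e_j\fw=\Hom_{E_0}(V/V_0,\bar e_j\g).\]
In order zero we have $\bar e_j\bar\omega_j(\emptyset)\in\bar
e_j\Lambda_2$. So Corollary \ref{cor:approx}, in order zero, gives
balanced systems for which the $\bar e_j\bar\omega_j(T)$ are
arbitrarily small. Choose $T$ such that, for each $j$, this element
lies in the image of the lattice $e_j\h_{k_0}$. Then
$e_j\omega_j(T)+e_j\h_{k_0}$ meets $e_j\fw$ in a non-empty open subset.

By Lemma \ref{lem:w}, the surjective maps are dense in
$\Hom_{E_0}(V/V_0,\bigoplus_j\bar e_j\g)$. We may therefore choose
elements $\lambda_j$ of these open subsets such that
\[\lambda=(\lambda_j)_j:V\to\bigoplus_j\bar e_j\g\]
is surjective. By Corollary \ref{cor:approx} in order one, there is a
sequence of balanced systems $T_m$ with
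$e_j\omega_j(T_m)\to\lambda_j$ for every $j$.

Now let $R$ be the ring of restricted power series over $\cO$ in a
system of coordinates on $V_\cO$, with its tautological point and the
standard filtration. The elements
\[\Ad(\exp(-\xi_j))\,e_j\omega_j(T_m)
=e_s\Ad(\exp(-\xi_j))\,\omega_j(T_m)\in\Lambda^-\otimes_\cO R\]
define a map $f_m:V_\cO\to(\Lambda^-)^{r+1}$, given by power series
with coefficients in $\cO$. Their constant and linear terms are
computed in order one. So $f_m(0)\to0$, and the derivative of $f_m$ at
$0$ tends to the surjective map $(\Ad(\exp(-\bar\xi_j))\lambda_j)_j$.
For large $m$, some maximal minor of this derivative thus has absolute
value greater than $|f_m(0)|^{1/2}$. By Hensel's lemma, $f_m$ has a
zero in $V_\cO$.

At this zero all the $e_j\omega_j(T_m)$ vanish, so $\phi^{T_m}$ induces
a homomorphism $\rho:\Pi_\Sigma\to G_\cO$. By Lemma \ref{lem:open}, its
image has Lie algebra $\g$. Let $M$ be the fixed field of $\ker\rho$,
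and $K$ the fixed field of $\rho^{-1}(\exp\Lambda)$. As $p$ is odd, $M$
is totally real. For $q\in\Sigma$, the image of inertia at $q$ has
order $p$ and maps isomorphically to $\langle s\rangle$. So $M/K$ is
unramified above $q$.
\end{proof}

\section{Division algebras}\label{sec:division}
From now on $p$ is any prime. Let $D$ be a central division algebra of
degree $d\ge2$ over a finite extension $E/\Q_p$, and regard
$\g=\fsl_1(D)$ as a Lie algebra over $\Q_p$. Its group of $E$-linear
automorphisms is $D^\times/E^\times$, because $D$ is not isomorphic to
its opposite when $d>2$.

\subsection{Involutions}
The next result is an application of the method of \cite{Gre}.

\begin{prop}\label{prop:inv}
If $\g$ has an automorphism $\theta$ of order $2$, then $\g$ is the Lie
algebra of a Galois extension of $\Q$ unramified outside
$\{2,p,\infty\}$. If $p=2$, the extension may be taken to be pro-$2$.
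\end{prop}
\begin{proof}
We claim that $Z$ and $\theta Z$ generate $\g$ for some $Z\in\g$. This
is a Zariski open condition on $Z$, so we may extend scalars to
$\overline{\Q}_p$. Then $\g$ becomes a product of copies of $\fsl_d$,
indexed by the embeddings of $E$.

If $\theta$ is $E$-linear, it is conjugation by an element of a maximal
torus. Choose $Z^+$ in the corresponding Cartan subalgebra such that
the roots take distinct values on it. Let $Z^-$ be a sum of non-zero
vectors, one from each root space on which $\theta=-1$. Then $Z^+$ and
$Z^-$ generate a subalgebra containing all these root spaces, and these
generate $\g$. So we may take $Z=Z^++Z^-$.

Otherwise $\theta$ permutes the factors without fixed points. A generic
pair of elements generates $\fsl_d$. So for generic $Z$, the subalgebra
generated by $Z$ and $\theta Z$ maps onto each factor. No two of these
projections differ by an isomorphism, since the Killing forms take
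distinct values on the components of $Z$. The subalgebra is therefore
the whole product, and the claim is proved.

Choose a $\theta$-stable lattice $\Lambda\subset\g$ with
$[\Lambda,\Lambda]\subset p^3\Lambda$, and scale $Z$ so that it lies in
$\Lambda$. We construct homomorphisms to
$\exp\Lambda\rtimes\langle\theta\rangle$ with open image.

If $p=2$, the maximal pro-$2$ extension of $\Q$ unramified outside
$\{2,\infty\}$ has as Galois group the free pro-$2$ product of $\Z/2\Z$
and $\Z_2$ (\cite{Mar}). Send the generators to $\theta$ and $\exp Z$.

If $p$ is odd, let $\Pi$ be the Galois group of the maximal pro-$p$
extension of $\Q(i)$ unramified outside $p$. By class field theory its
abelianisation is $\Z_p\otimes\Z[i]$, so the Euler characteristic
formula shows that $\Pi$ is free of rank two. The Galois group over
$\Q$ is $\Pi\rtimes\langle c\rangle$, with $c$ a complex conjugation,
which acts on the Frattini quotient of $\Pi$ with eigenvalues $1$ and
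$-1$. As $p$ is odd, there are generators $x,y$ of $\Pi$ with $cxc=x$
and $cyc=y^{-1}$. Send $c$, $x$ and $y$ to $\theta$, $\exp(Z+\theta Z)$
and $\exp(Z-\theta Z)$.
\end{proof}

\subsection{Pro-$p$ extensions}

\begin{thm}\label{thm:prop}
Let $p$ be a prime, and let $D$ be a central division algebra of degree
at least $2$ over a finite extension of $\Q_p$. There is a pro-$p$
extension of $\Q$ whose Galois group is a $p$-adic Lie group with Lie
algebra $\fsl_1(D)$ if and only if the $\Q_p$-Lie algebra $\fsl_1(D)$
has an automorphism of order $p$. In that case the extension may be
chosen to be ramified at finitely many primes.
\end{thm}
\begin{proof}
The condition is sufficient by Theorem \ref{thm:main} if $p$ is odd,
and by Proposition \ref{prop:inv} if $p=2$.

Suppose that there is such an extension, but no automorphism of order
$p$. Let $H$ be the image of the Galois group in $\Aut(\g)$. It is a
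torsion-free pro-$p$ group with Lie algebra $\g$. Let $q\ne p$ be a
prime. By Grothendieck's monodromy theorem (\cite[Appendix]{ST}), an
open subgroup of inertia at $q$ acts unipotently on $\g$. Every
derivation of $\g$ is inner, and every element of $D$ is semisimple, so
this action is trivial. The image of inertia in $H$ is thus finite, and
hence trivial. Complex conjugation also has trivial image. But by the
Kronecker--Weber theorem, a totally real pro-$p$ extension of $\Q$
unramified outside $p$ has procyclic abelianisation, and so is
procyclic. This is a contradiction.
\end{proof}

In terms of the degree of $D$, these results read as follows.

\begin{cor}
Let $D$ be a central division algebra of degree $d\ge2$ over a finite
extension $E$ of $\Q_p$.
\begin{enumerate}
\item If $d$ is even or divisible by $p$, then $\fsl_1(D)$ is the Lie
  algebra of a Galois extension of $\Q$ ramified at finitely many
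  primes.
\item If $E=\Q_p$, then $\fsl_1(D)$ is the Lie algebra of a pro-$p$
  extension of $\Q$ if and only if either $p\mid d$, or $p$ is odd and
  $p-1\mid d$.
\end{enumerate}
\end{cor}
\begin{proof}
A finite extension of $E$ embeds in $D$ if and only if its degree
divides $d$. If a prime $l$ divides $d$, then $D$ contains an $l$-th
root of a uniformiser of $E$, and conjugation by this root has order
$l$. So (1) follows from Proposition \ref{prop:inv} and Theorem
\ref{thm:prop}.

If $E=\Q_p$, an automorphism of order $p$ is conjugation by some $x\in
D\setminus\Q_p$ with $x^p\in\Q_p$. If $x^p$ is not a $p$-th power in
$\Q_p$, then $\Q_p(x)$ has degree $p$. Otherwise $x$ is a scalar
multiple of a primitive $p$-th root of unity, so $p$ is odd and
$\Q_p(x)$ has degree $p-1$. Conversely, if $p$ is odd and $p-1\mid d$,
then $\Q_p(\zeta_p)$ embeds in $D$. Thus (2) follows from Theorem
\ref{thm:prop}.
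\end{proof}

\begin{rem}
For $E=\Q_p$, the degrees left open are exactly those prime to $2p$. In
these cases $\Aut(\g)$ has no element of order $2$ or $p$. The proof of
Theorem \ref{thm:prop} shows that a homomorphism
$\Gal(\overline{\Q}/\Q)\to\Aut(\g)$ with open image would cut out a
totally real pro-$p$ extension, unramified outside $p$, of a number
field of degree prime to $2p$. There are then no auxiliary primes with
inertia of order $p$, and our method does not apply.
\end{rem}

\end{document}
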